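\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Exact tail asymptotics for a slow transient diffusion in a drifted stable potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a diffusion in a stable potential of index $\alpha\in(1,2)$ with positive jumps and a negative drift. Singh proved that $X_t/\log^\alpha t$ is asymptotically exponential. We give an equivalent of $\P\{X_t>r\}$ which is uniform over the whole range $1\le r=o(t)$. The exponential approximation turns out to be asymptotically exact if and only if $r=o(\log^{2\alpha-1}t)$, and a Gamma factor appears when $r$ is of order $\log^{\alpha+1}t$. We also show that the exact rate of convergence in Singh's theorem is $\log^{1-\alpha}t$, with an explicit constant inversely proportional to the drift. The proofs apply to L\'evy potentials whose large positive jumps have a regularly varying density.
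\end{abstract}

\section{Introduction}

Let $(\V_x,\ x\in\R)$ be a c\`adl\`ag process with stationary independent increments and $\V_0=0$. The diffusion in the potential $\V$ is the process $X$ which starts from $0$ and, conditionally on $\V$, has generator
\[
\frac12e^{\V_x}\frac{d}{dx}\Big(e^{-\V_x}\frac{d}{dx}\Big).
\]
We write $\P$ for the joint law of $\V$ and $X$, and $H(r)=\inf\{t\ge0:X_t=r\}$.

When $\V$ is a Brownian motion, or a strictly stable process, $X$ moves on a logarithmic scale (Brox \cite{Brox}, Schumacher \cite{Schu}). When $\V$ is a drifted Brownian motion, or a spectrally negative L\'evy process drifting to $-\infty$, it moves on a polynomial scale (Kawazu and Tanaka \cite{KT}, Singh \cite{Singh2}). Singh \cite{Singh} discovered that heavy positive jumps cancel this effect of the drift. He considered
\begin{equation}\label{stable}
\V_x=\mathbb S_x-\delta x,
\end{equation}
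where $\delta>0$ and $\mathbb S$ is strictly stable of index $\alpha\in(1,2)$, with L\'evy density $c^+x^{-\alpha-1}$ on $(0,\infty)$ for some $c^+>0$. His theorem states that, with $c=c^+/\alpha$ and for each fixed $x>0$,
\begin{equation}\label{singh}
\lim_{t\to\infty}\P\{X_t>x\log^\alpha t\}=e^{-cx},
\end{equation}
and likewise for $\sup_{s\le t}X_s$ and $\inf_{s\ge t}X_s$.

Beyond the scale of the limit law, $\P\{X_t>r\}$ has been studied for other potentials. For a Brownian potential, Hu and Shi \cite{HS} proved that its logarithm is equivalent to $-\frac{\pi^2}{8}r/\log^2(t/r)$ on most of the range $\log^2t\ll r\ll t$. For random walks in random environment, see Comets and Popov \cite{CP} in the recurrent case, and Fribergh, Gantert and Popov \cite{FGP} in the transient case under Cram\'er's condition. These estimates are logarithmic, and they do not cover (\ref{stable}).

In this paper we replace (\ref{singh}) by an equivalent of the probability itself, valid at every sublinear distance, and we find the size of the error in (\ref{singh}). We do not need stability. Let $\Pi$ be the L\'evy measure of $\V$ and $\tail(h)=\Pi((h,\infty))$. Our standing assumption is the following.
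\begin{enumerate}
\item[(H)] $\E[\V_1]=-\delta\in(-\infty,0)$, and near $+\infty$ the measure $\Pi$ has a density $p$ which is regularly varying with index $-\alpha-1$, for some $\alpha>1$.
\end{enumerate}
The answer involves the annealed Lyapunov exponent
\[
\Lambda(q)=-\lim_{r\to\infty}\frac1r\log\E\big[e^{-qH(r)}\big].
\]

\begin{theo}\label{T1}
Assume \textup{(H)}. On some interval $(0,q_0)$, the function $\Lambda$ is well defined, analytic and strictly concave, and
\begin{equation}\label{lambda1}
\Lambda(q)\sim\tail(\log(1/q)),\qquad q\Lambda'(q)\sim p(\log(1/q))\qquad(q\to0).
\end{equation}
For $t/r$ large, let $u\in(0,q_0t)$ be the solution of $r\Lambda'(u/t)=t$. Then, as $t/r\to\infty$ and uniformly in $r\ge1$, we have $u\sim r\,p(\log(t/r))$ and
\[
\P\{X_t>r\}\sim\frac{u^u}{\Gamma(1+u)}\,e^{-r\Lambda(u/t)}.
\]
The tails of $\sup_{s\le t}X_s$ and $\inf_{s\ge t}X_s$ have the same equivalent.
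\end{theo}

The second theorem gives the first correction to the exponential law. Set $\eps_h=h\tail(h)$ and, for $\alpha<2$,
\[
C_\alpha=\int_0^1\big(y^{-\alpha}-1\big)\big((1-y)^{-\alpha}-1\big)\,dy\in(0,\infty).
\]

\begin{theo}\label{T2}
Assume \textup{(H)} with $\alpha<2$, and let $h=\log t$. As $t\to\infty$, uniformly in $x\ge0$,
\[
\P\{\tail(h)X_t>x\}=e^{-x}-\frac{C_\alpha}{\delta}\,xe^{-x}\eps_h+o(\eps_h),
\]
and the same is true of $\sup_{s\le t}X_s$. Moreover,
\begin{equation}\label{lambda2}
\Lambda(1/t)=\tail(h)\Big(1+\frac{C_\alpha}{\delta}\eps_h+o(\eps_h)\Big).
\end{equation}
\end{theo}

In the setting of \cite{Singh}, these results have the following consequences.

\begin{coro}\label{C1}
Let $\V$ be given by \textup{(\ref{stable})}, let $t\to\infty$ and let $r=r(t)\ge1$.
\begin{enumerate}
\item[(a)] The rate of convergence in \textup{(\ref{singh})} is
\[
\sup_{x\ge0}\big|\P\{X_t>x\log^\alpha t\}-e^{-cx}\big|\sim\frac{c\,C_\alpha}{e\,\delta}\,\log^{1-\alpha}t.
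\]
\item[(b)] If $r/\log^{2\alpha-1}t\to y\in[0,\infty]$, then
\[
e^{cr/\log^\alpha t}\,\P\{X_t>r\}\longrightarrow e^{-c^2C_\alpha y/\delta}.
\]
Hence $\P\{X_t>r\}\sim e^{-cr/\log^\alpha t}$ if and only if $r=o(\log^{2\alpha-1}t)$.
\item[(c)] If $r=O(\log^{\alpha+1}t)$, then
\[
\P\{X_t>r\}\sim\frac{e^{-r\Lambda(1/t)}}{\Gamma(1+c^+r/\log^{\alpha+1}t)}.
\]
\item[(d)] If $r/\log^\alpha t\to\infty$ and $r/t\to0$, then
\[
\log\P\{X_t>r\}\sim-\frac{c\,r}{\log^\alpha(t/r)}.
\]
\end{enumerate}
\end{coro}

Thus the drift, which is absent from (\ref{singh}), appears in the first correction. By (c), the exponential law of parameter $\Lambda(1/t)$ remains accurate for $r=o(\log^{\alpha+1}t)$. No choice of parameter is accurate on a whole range of order $\log^{\alpha+1}t$, since $\log\Gamma$ is strictly convex. We have no closed form for $\Lambda$, and we do not seek an equivalent when $r$ is of order $t$.

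Here is the heuristic behind the theorems. A jump of size $s$ holds the diffusion for a time of order $e^s$. So $H$ resembles a subordinator with L\'evy density $p(\log y)/y$. Around a given large scale this density is almost proportional to $1/y$, and exponential tilting turns $H(r)$ into a Gamma variable, whose shape parameter is $u$. As for Theorem \ref{T2}, two jumps of sizes $s,s'<\log t$ form a barrier higher than $\log t$ when they are at distance less than $(s+s'-\log t)/\delta$. The correction counts these pairs.

The increments of $H$ are not independent, however, and we need $\E[e^{-qH(r)}]$ up to a factor $1+o(1)$ for all $r$. We obtain it by a decomposition into irreducible pieces, in the manner of Ornstein--Zernike theory (see for instance \cite{IV}). We also need $q\Lambda'(q)$, which is too small to be read off from (\ref{lambda2}). We compute it by exchanging the derivative in $q$ for derivatives in the sizes of the large jumps. The final inversion follows the method of Bahadur and Rao \cite{BR}; see Jain and Pruitt \cite{JP} for lower tails of subordinators. The comparison of $\log H(r)$ with the largest barrier, and of that barrier with the largest jump, comes from \cite{Singh}.

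\section{Proofs of the theorems.}

From now on (H) is in force, and $C$ denotes a constant which may change from line to line. We use the uniform convergence theorem, Karamata's theorem and Potter's bounds \cite[Chapter 1]{BGT}. In particular, $hp(h)\sim\alpha\tail(h)$ and $\eps_h=h^{1-\alpha+o(1)}$. We also use Mecke's formula \cite[Theorem 4.1]{LP}: for a nonnegative $G$ depending on the potential through its increments,
\[
\E\sum_{j:\,\Delta\V_j\ne0}G(j,\Delta\V_j,\V)=\iint\E\big[G(j,s,\V+s\mathbf 1_{[j,\infty)})\big]\,dj\,\Pi(ds).
\]

\subsection{Hitting times and fluctuations of the potential.}

Let $P^x_\V$ and $E^x_\V$ refer to the diffusion started from $x$ in the fixed potential $\V$. Its scale function and speed measure are
\[
\A(x)=\int_0^xe^{\V_y}dy,\qquad\mu(dz)=2e^{-\V_z}dz.
\]
Until it leaves an interval, its law depends only on the increments of $\V$ in that interval. By the law of large numbers, $\A(-\infty)=-\infty$, $\A(\infty)<\infty$ and $\mu((-\infty,0])<\infty$. In particular $X_t\to+\infty$.

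We recall some classical facts \cite[Chapter II]{BS}. For $q>0$ there is a positive increasing function $\psi$ such that
\begin{equation}\label{psi}
E^a_\V\big[e^{-qH(b)}\big]=\frac{\psi(a)}{\psi(b)}\quad(a\le b),\qquad
\frac{d\psi}{d\A}(y)=q\int_{-\infty}^y\psi\,d\mu.
\end{equation}
The $q$-resolvent of the diffusion killed at $r$ has, with respect to $\mu$, the density
\begin{equation}\label{green}
\psi(x)\psi(z)\int_{x\vee z}^r\psi^{-2}\,d\A\qquad(x,z\le r).
\end{equation}
This also holds for $q=0$, with $\psi=1$. For $a<b$, put
\[
D(a,b)=2\iint_{a<z<y<b}e^{\V_y-\V_z}dz\,dy,\qquad
\widehat D(a,b)=2\iint_{a<y<z<b}e^{\V_y-\V_z}dz\,dy.
\]
By (\ref{green}), from any starting point below $b$, the mean time spent in $[a,b]$ before $H(b)$ is at most $D(a,b)$. Integrating (\ref{psi}) gives $\psi(b)\ge q\psi(a)D(a,b)$. The same argument applies to the decreasing solution, so
\begin{equation}\label{Dbound}
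E^a_\V\big[e^{-qH(b)}\big]\le\frac1{qD(a,b)},\qquad
E^b_\V\big[e^{-qH(a)}\big]\le\frac1{q\widehat D(a,b)}.
\end{equation}

We turn to the potential. Let $\gamma_0=0$ and $\gamma_{k+1}=\inf\{x>\gamma_k:|\V_x-\V_{\gamma_k}|>1\}$. We call the intervals $[\gamma_k,\gamma_{k+1})$ the \emph{steps} of $\V$. Doob's inequality (after removing the jumps of modulus larger than $1$) and elementary renewal theory give
\begin{equation}\label{steps}
\P\{\gamma_1\le\zeta\}\le C\zeta,\qquad\E\,\#\{k:\gamma_k\le r\}\le C(1+r).
\end{equation}
Let $\V^{[a]}$ be the process $\V$ with its positive jumps larger than $a$ removed. It is independent of these jumps. Put $M=\sup_{x\ge0}\V_x$ and $M_a=\sup_{x\ge0}\V^{[a]}_x\le M$. Under (H), Veraverbeke's theorem for L\'evy processes \cite[Section 3]{Kor} states that
\begin{equation}\label{vera}
\P\{M>w\}\sim\frac1\delta\int_w^\infty\tail(y)\,dy\sim\frac{\eps_w}{\delta(\alpha-1)}\qquad(w\to\infty).
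\end{equation}

\begin{lemm}\label{Ltrunc}
For every $N>0$ there is $\eta\in(0,1/2)$ such that, for $h$ large and all $r\ge0$,
\[
\P\big\{\V^{[\eta h]}_y-\V^{[\eta h]}_z>h\text{ for some }y\in[0,r]\text{ and }z\le y\big\}\le(1+r)h^{-N}.
\]
\end{lemm}

\begin{proof}
Let $\eta=1/(4k)$ with $k$ an integer. At its first passage above $\eta h$, the process $\V^{[\eta h]}$ is at most $2\eta h$. By the strong Markov property and (\ref{vera}),
\[
\P\{M_{\eta h}>h/2\}\le\P\{M>\eta h\}^k=h^{-k(\alpha-1)+o(1)}.
\]
If the event of the lemma occurs with $z<0$, then $\V^{[\eta h]}_y$ or $-\V^{[\eta h]}_z$ exceeds $h/2$. If it occurs with $z\ge0$, then $\V^{[\eta h]}$ rises by more than $h-1$ from the beginning of its step containing $z$. When $\eta h>2$, the steps of $\V^{[\eta h]}$ are stochastically longer than those of $\V$. So the probability is at most $C(1+r)\P\{M_{\eta h}>h/2\}$, and we take $k$ large.
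\end{proof}

The next lemma concerns backtracking. The square in it is needed for Theorem~\ref{T2}.

\begin{lemm}\label{Lback}
Let $\beta(a)=\P\{H(-a)<\infty\}$. For $a$ large, $\beta(a)\le C(\eps_a+1/a)$ and
\[
\E\Big[\sup_{s\ge0}P^0_\V\{X_s\le-2a\}\Big]\le\beta(a)^2.
\]
\end{lemm}

\begin{proof}
By stationarity, $\beta(a)=\E[\int_a^\infty e^{\V}/\int_0^\infty e^{\V}]$. Apply (\ref{steps}), and apply (\ref{vera}) to $\V_x+\delta x/2$. Outside an event of probability $C(\eps_a+1/a)$, we have $\gamma_1>1/a$ and $\V_x\le\delta a/4-\delta x/2$ for all $x\ge0$. The ratio is then at most $Cae^{-\delta a/4}$. This proves the first bound.

The function $y\mapsto P^y_\V\{X_s\le-2a\}$ is nonincreasing and $\mu$ is invariant. Hence
\[
\mu((-\infty,-a])\,P^{-a}_\V\{X_s\le-2a\}\le\mu((-\infty,-2a])
\]
for all $s$. The strong Markov property gives
\[
\sup_{s\ge0}P^0_\V\{X_s\le-2a\}\le P^0_\V\{H(-a)<\infty\}\;\frac{\mu((-\infty,-2a])}{\mu((-\infty,-a])}.
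\]
The two factors depend on the increments of $\V$ on opposite sides of $-a$, so they are independent. By time reversal, the second one also has mean $\beta(a)$.
\end{proof}

\subsection{The exponential law and its first correction.}

We say that a quantity $G_h(r)$ \emph{satisfies} (E) if, as $h\to\infty$, uniformly in $r\ge0$ and with $x=r\tail(h)$,
\begin{equation}\tag{E}
G_h(r)=
\begin{cases}
e^{-x}\big(1-\delta^{-1}C_\alpha x\,\eps_h\big)+o(\eps_h)&\text{if }\alpha<2,\\
e^{-x}+o(1)&\text{if }\alpha\ge2.
\end{cases}
\end{equation}
As in \cite{Singh}, we write $Z^\#_r=\sup_{0\le z\le y\le r}(Z_y-Z_z)$.

\begin{lemm}\label{Lbar}
The function $f_h(r)=\P\{\V^\#_r\le h\}$ satisfies \textup{(E)}.
\end{lemm}

\begin{proof}
A jump larger than $h$ in $(0,r]$ forces $\V^\#_r>h$. Therefore
\[
f_h(r)=e^{-x}(1-Q_h(x)),\qquad Q_h(x)=\P\{(\V^{[h]})^\#_r>h\}.
\]
The density of the measure $\nu_h(ds)=hp(hs)\,ds/\tail(h)$ converges, uniformly away from $0$, to that of $\nu(ds)=\alpha s^{-\alpha-1}ds$. For $s,v\in(0,1]$ we have $(s+v-1)^+=\int_0^1\mathbf 1_{\{s>y,\,v>1-y\}}dy$, whence
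\begin{equation}\label{Calpha}
\int_0^1\!\!\int_0^1(s+v-1)^+\,\nu(ds)\,\nu(dv)=C_\alpha.
\end{equation}

We start with an upper bound on $Q_h$. Take $\eta$ from Lemma \ref{Ltrunc} with $N=2\alpha+1$. Suppose that $\V^{[h]}_y-\V^{[h]}_z>h$ with $0\le z<y\le r$. Outside the event of that lemma, the largest jump of $\V^{[h]}$ in $(z,y]$ has size $sh$ with $s\in(\eta,1]$. On $(z,y]$, the processes $\V^{[h]}$ and $\V^{[sh]}$ then have the same increments. Mecke's formula and time reversal yield
\begin{equation}\label{Qup}
Q_h(x)\le(1+x)\,o(\eps_h)+x\int_\eta^1\P\{M_{sh}+M'_{sh}>(1-s)h\}\,\nu_h(ds),
\end{equation}
where $M'_{sh}$ is an independent copy of $M_{sh}$. Since $M_{sh}\le M<\infty$, the integral tends to $0$. This settles the case $\alpha\ge2$, and we now assume $\alpha<2$.

Fix $s,w,B,\zeta>0$. With probability $1-O(\eps_h)$ there is no jump larger than $sh$ in $[0,Bh]$. By the law of large numbers,
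\begin{equation}\label{lln}
\sup_{0\le y\le B}\big|h^{-1}\V^{[sh]}_{hy}+\delta y\big|\longrightarrow0\quad\text{in probability.}
\end{equation}
Suppose that $M_{sh}\le wh$ and that this supremum is at most $\zeta$, which has probability $1-o(1)$. Suppose also that, for some $y\in(0,B]$, the process $\V$ jumps at $hy$ by more than $h\max(s,w+\delta y+\zeta)$, which is an independent event. Then $M>wh\ge M_{sh}$. Letting $B\to\infty$ and $\zeta\to0$, we get
\[
\liminf_{h\to\infty}\eps_h^{-1}\P\{M>wh\ge M_{sh}\}\ge\frac1\delta\int_w^\infty(s\vee y)^{-\alpha}dy.
\]
By (\ref{vera}), $\eps_h^{-1}\P\{M>wh\}\to\delta^{-1}\int_w^\infty y^{-\alpha}dy$. Subtracting,
\[
\limsup_{h\to\infty}\eps_h^{-1}\P\{M_{sh}>wh\}\le\frac1\delta\int_0^s(v-w)^+\nu(dv).
\]
Moreover, for $\zeta\in(0,1)$,
\[
\P\{M_{sh}+M'_{sh}>wh\}\le2\P\{M_{sh}>(1-\zeta)wh\}+\P\{M>\zeta wh\}^2.
\]
So the integrand in (\ref{Qup}), divided by $\eps_h$, has upper limit at most $2\delta^{-1}\int_0^s(s+v-1)^+\nu(dv)$. By (\ref{vera}) and Potter's bounds it is also at most $C(1-s)^{-\alpha/2}$, because $\alpha-1<\alpha/2$, and this bound is integrable. Fatou's lemma and (\ref{Calpha}) give
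\begin{equation}\label{Qup2}
Q_h(x)\le\delta^{-1}C_\alpha x\,\eps_h+(1+x)\,o(\eps_h),\quad\text{uniformly in }x\ge0.
\end{equation}

For the lower bound, fix $x>0$ and $\zeta\in(0,1)$. Let $\mathcal N$ be the number of pairs of jumps, at points $j<j'$ of $(0,r]$ and of sizes $sh,vh\le h$, such that
\[
\delta(j'-j)<(s+v-1-\zeta)h.
\]
This condition forces $s,v>\zeta$ and $j'-j<h/\delta$. Since $r/h\to\infty$,
\[
\E[\mathcal N]\sim\frac{x\,\eps_h}{\delta}\int_0^1\!\!\int_0^1(s+v-1-\zeta)^+\nu(ds)\,\nu(dv).
\]
In $\E[\mathcal N(\mathcal N-1)]$, disjoint pairs contribute $\E[\mathcal N]^2$, and pairs sharing a jump contribute at most $Cr\tail(h)(h\tail(h))^2$. Both terms are $O(\eps_h^2)$, so $\P\{\mathcal N\ge1\}\sim\E[\mathcal N]$. Condition on the jumps larger than $\zeta h$ and, if $\mathcal N\ge1$, select one pair. By (\ref{lln}), the increment of $\V^{[\zeta h]}$ from $j$ to $j'$ is at least $-\delta(j'-j)-\zeta h$ with conditional probability $1-o(1)$. In that case $\V^{[h]}_{j'}-\V^{[h]}_{j-}>h$. Letting $\zeta\to0$, we conclude that $Q_h(x)/\eps_h\to C_\alpha x/\delta$.

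This convergence is locally uniform because $Q_h$ is monotone. By (\ref{Qup2}), it becomes uniform after multiplication by $e^{-x}$.
\end{proof}

From now on we write $F_q(r)=\E[e^{-qH(r)}]$.

\begin{prop}\label{Pbulk}
With $t=e^h$, each of $\P\{X_t>r\}$, $\P\{H(r)\le t\}$ and $F_{1/t}(r)$ satisfies \textup{(E)}.
\end{prop}

\begin{proof}
Put $K=\log^2h$ and $a=h^{2/3}$. Call an error \emph{negligible} if it can be absorbed in the remainder of (E). The quantities $K/h$, $a\tail(h)$ and, by Lemma \ref{Lback}, $\beta(a)^2$ are negligible. Changing $h$ by $O(K)$ multiplies $\tail(h)$ and $\eps_h$ by $1+O(K/h)$. So changing $h$ by $O(K)$ and $r$ by $O(a)$ has a negligible effect on the right side of (E). By monotonicity in $r$, we may assume that $r\le h^{2\alpha}$.

For the upper bound, let $r\ge1$ and $\zeta=e^{-K/3}$. By (\ref{steps}), all steps beginning in $[0,r]$ are longer than $\zeta$, except with probability $C(1+r)\zeta$. If this holds and $\V^\#_{r-1}>h+K$, the steps containing the two ends of a rise larger than $h+K$ give $D(0,r)\ge2\zeta^2e^{h+K-4}$. By (\ref{Dbound}), $P^0_\V\{H(r)\le t\}\le et/D(0,r)\le Ce^{-K/3}$. Hence
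\[
\P\{X_t>r\}\le\P\{H(r)\le t\}\le f_{h+K}((r-1)^+)+O(h^{-2}),
\]
which is trivially true for $r<1$ as well.

For the lower bound, put $b=r+2a$. With probability $f_{h-K}(r+4a)$, the potential has no rise larger than $h-K$ in $[-2a,b]$, and then $D(-2a,b)\le2(r+4a)^2te^{-K}$. If $H(b)>t$, the diffusion spends at least $t/2$ units of time either in $[-2a,b]$ before $H(b)$, or below $-2a$ before $t$. By Lemma \ref{Lback}, the second of these times has mean at most $t\beta(a)^2$. The same lemma, applied after $H(b)$, gives $\P\{H(b)\le t,\,X_t\le r\}\le\beta(a)^2$. By Markov's inequality,
\[
\P\{X_t>r\}\ge f_{h-K}(r+4a)-4(r+4a)^2e^{-K}-3\beta(a)^2.
\]
Lemma \ref{Lbar} now proves the first two claims. The third follows from
\[
F_{1/t}(r)=\int_{h^{-2}}^he^{-s}\,\P\{H(r)\le st\}\,ds+O(h^{-2}),
\]
since $\log(st)=h+O(K)$ in this integral.
\end{proof}

\subsection{The Laplace transform of the hitting times.}

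We now allow $q$ to be complex and $r$ to be arbitrarily large. Put
\[
L_h=h^{(1+\alpha)/2},\qquad\mathcal D_h=\{q\in\mathbb C:\ \operatorname{Re}q>e^{-2h},\ |q|<e^{-h/2}\}.
\]
The length $L_h$ is chosen so that $h\ll L_h\ll1/\tail(h)$.

\begin{prop}\label{Pexp}
For $h$ large, $\Lambda$ is well defined on $\mathcal D_h\cap\R$ and extends analytically to $\mathcal D_h$. As $h\to\infty$, uniformly in $q\in\mathcal D_h$ and in $r$, we have $L_h\Lambda(q)\to0$ and
\begin{align}
F_q(r)&=(1+o(1))\,e^{-r\Lambda(q)}&&(r\ge0),\label{exp1}\\
F_q(2r)/F_q(r)&=\big(1+o(e^{-r/(4L_h)})\big)\,e^{-r\Lambda(q)}&&(r\ge L_h).\label{exp2}
\end{align}
\end{prop}

\begin{proof}
Let $L\in[L_h,2L_h]$. All estimates will be uniform in $L$ and $q$. Call \emph{block $i$} the family of increments of $\V$ in $((i-1)L,iL]$. The blocks are independent and identically distributed. Set $Y_j^0=1$ and, for $k\ge1$,
\[
Y_j^k=E_\V^{(j-1)L}\big[e^{-qH(jL)};\ H(jL)<H((j-1-k)L)\big].
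\]
Set $\Delta_j^0=1$ and $\Delta_j^k=Y_j^k-Y_j^{k-1}$. Then $\Delta_j^k$ depends only on the blocks $j-k,\dots,j$, and $\sum_{k\ge0}\Delta_j^k=E_\V^{(j-1)L}[e^{-qH(jL)}]$.

We first bound these terms. Let
\begin{equation}\label{bi}
b_i=1\wedge\frac{e^{2h}}{\widehat D((i-1)L,iL)},\qquad d_i=|\Delta_i^1|+b_{i-1}\le3.
\end{equation}
For $k\ge2$, the terms $\Delta_j^l$ with $l\ge k$ are integrals over disjoint sets of paths, all of which visit $(j-k)L$ before $jL$. By (\ref{Dbound}) and the strong Markov property,
\[
\sum_{l\ge k}|\Delta_j^l|\le\prod_{i=j-k+1}^{j-1}b_i.
\]
In particular $\sum_{l\ge1}|\Delta_j^l|\le d_j$. Put $\xi_i=\sqrt{3d_i}+\sqrt{b_i}$. Taking the geometric mean of the two bounds when $k\ge2$, we get
\begin{equation}\label{Delta}
\sum_{l\ge0}|\Delta_j^l|\le4,\qquad\sum_{l\ge k}|\Delta_j^l|\le\prod_{i=j-k+1}^j\xi_i\quad(k\ge1).
\end{equation}
We have $\widehat D(0,L)\ge2\int_0^1e^{\V}\int_{L-1}^Le^{-\V}$ and $L/h\to\infty$, so $\E[b_1]\to0$ by the law of large numbers. Proposition \ref{Pbulk} gives $\P\{H(L)\le e^{h/4}\}\to1$, so
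\[
\E|\Delta_1^1|\le\beta(L)+\E\big[2\wedge|q|H(L)\big]\longrightarrow0.
\]
Thus $\sigma=\E[\xi_1^2]^{1/2}$ tends to $0$. The $\xi_i$ with indices of the same parity are independent. By the Cauchy--Schwarz inequality, a product of $m$ distinct $\xi_i$ has mean at most $\sigma^m$.

Next we expand. By the strong Markov property,
\begin{equation}\label{expand}
F_q(nL)=\sum_{k_1,\dots,k_n\ge0}\E\prod_{j=1}^n\Delta_j^{k_j}.
\end{equation}
Call $i\in\{0,\dots,n\}$ a \emph{cut} of $(k_1,\dots,k_n)$ if $j-k_j>i$ for all $i<j\le n$. In particular $n$ is a cut. The expectation factorizes at each cut $i$, since the factors with $j\le i$ and those with $j>i$ depend on disjoint sets of blocks. Let $v_n$ be the part of (\ref{expand}) coming from the sequences whose only cut is $n$. For $n\ge1$, let $w_n$ be the part coming from those whose cuts are exactly $0$ and $n$. Then $v_0=w_1=1$. Splitting each sequence at its cuts gives the identity of power series
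\begin{equation}\label{renewal}
\sum_{n\ge0}F_q(nL)z^n=\frac{v(z)}{1-w(z)},\qquad v(z)=\sum_{n\ge0}v_nz^n,\quad w(z)=\sum_{n\ge1}w_nz^n.
\end{equation}

Let $a\in\{0,1\}$, and suppose that none of $a,\dots,n-1$ is a cut. Applying the definition repeatedly, we find a chain $a=j_0<j_1<\dots<j_m=n$ with $k_{j_l}\ge j_l-j_{l-1}$ for $1\le l\le m$. There are at most $2^n$ chains. For a given chain, (\ref{Delta}) bounds the sum of $\prod_j|\Delta_j^{k_j}|$ over the compatible sequences by $4^n\prod_{i=a+1}^n\xi_i$. Therefore
\[
|v_n|\le8^n\sigma^n,\qquad|w_n|\le8^n\sigma^{n-1}.
\]
So $v$ and $w$ are analytic in $(q,z)$ for $|z|<3$, and there $v(z)\to1$ and $w(z)\to z$ uniformly.

By Rouch\'e's theorem, $1-w$ has exactly one zero $z_0$ in $|z|\le2$. It is simple, analytic in $q$, real for real $q$, and tends to $1$. By (\ref{renewal}) and the residue theorem,
\[
F_q(nL)=\frac{v(z_0)}{z_0w'(z_0)}\,z_0^{-n}+\frac1{2\pi i}\oint_{|z|=2}\Big(\frac{v(z)}{1-w(z)}-\frac1{1-z}\Big)\frac{dz}{z^{n+1}},
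\]
where the term $1/(1-z)$ contributes zero. The coefficient of $z_0^{-n}$ does not depend on $n$ and tends to $1$, and the integral is $o(2^{-n})$.

For real $q$, since $F_q$ is monotone in $r$, the limit defining $\Lambda(q)$ exists and equals $L^{-1}\log z_0$. This formula provides the analytic extension, which is independent of $L$ by the identity theorem. Every $r\ge L_h$ can be written $nL$ with $L\in[L_h,2L_h]$, and $|z_0|/2\le e^{-1/2}$ for $h$ large. This proves (\ref{exp1}) and (\ref{exp2}) for $r\ge L_h$. For $r<L_h$, both $F_q(r)$ and $e^{-r\Lambda(q)}$ tend to $1$.
\end{proof}

\subsection{The exponent $\Lambda$ and its derivative.}

The following lemma is a smoothed local limit theorem for $\log H(r)$.

\begin{lemm}\label{Lder}
Fix $x>0$, and let $q=e^{-h}$ and $r=x/\tail(h)$. As $h\to\infty$,
\[
\E\big[qH(r)e^{-qH(r)}\big]\sim r\,p(h)\,e^{-x}\sim\frac{\alpha xe^{-x}}{h}.
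\]
\end{lemm}

\begin{proof}
Put $\phi=E^0_\V[e^{-qH(r)}]$. Writing $He^{-qH}=\int_0^He^{-qs}e^{-q(H-s)}ds$ and using (\ref{psi}) and (\ref{green}), we get
\begin{equation}\label{dq}
E^0_\V\big[qH(r)e^{-qH(r)}\big]=q\phi\int_0^r\frac{d\A(y)}{\psi(y)^2}\int_{-\infty}^y\psi(z)^2\mu(dz).
\end{equation}
Apply Lemma \ref{Ltrunc} to the potential $\V_y+\delta y/2$ at height $h/2$. It provides $\eta\in(0,1/2)$ with the following property, where a jump is called \emph{large} if it exceeds $\eta h$. Outside an event of probability $O(h^{-2})$,
\[
\V_y-\V_z\le h/2-\delta(y-z)/2
\]
whenever $y\in[0,r]$, $z\le y$, and $(z,y]$ contains no large jump. These pairs $(z,y)$ then contribute at most $Cre^{-h/2}$ to (\ref{dq}). Since (\ref{dq}) is always at most $1$, their mean contribution is $O(h^{-2})$.

To treat the other pairs, let $j<r$, and let $\phi_j(s)$ be the value of $\phi$ in the potential $\V+s\mathbf 1_{[j,\infty)}$. By (\ref{psi}), this modification leaves $\psi$ unchanged on $(-\infty,j]$ and multiplies its right derivative at $j$ by $e^s$. The differential equation on $(j,\infty)$ is unchanged. So, for $y\ge j$, the value $\psi(y)$ is multiplied by
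\begin{equation}\label{factor}
1+(e^s-1)\,q\,\psi(j)\int_{-\infty}^j\psi\,d\mu\int_j^y\psi^{-2}d\A.
\end{equation}
Hence $\phi_j$ is smooth and decreasing on $[0,\infty)$, and
\[
-\phi_j'(0)=q\phi\,\psi(j)\int_{-\infty}^j\psi\,d\mu\int_{j\vee0}^r\psi^{-2}d\A.
\]
Let $j_*$ be the position of the last large jump strictly before $j$. If there is a large jump at $j$, it is the first one in $(z,y]$ exactly when $j_*\le z<j\le y$. These pairs contribute $-\rho_j\phi_j'(0)$ to (\ref{dq}), where
\[
\rho_j=\frac{\int_{j_*}^j\psi^2\,d\mu}{\psi(j)\int_{-\infty}^j\psi\,d\mu}\in[0,1].
\]
The variable $\rho_j$ depends only on the increments of $\V$ strictly before $j$. Mecke's formula therefore gives
\begin{equation}\label{mecke}
\E\big[qH(r)e^{-qH(r)}\big]=\int_{-\infty}^r\E\Big[\rho_j\int_{\eta h}^\infty p(s)\,|\phi_j'(s)|\,ds\Big]dj+O(h^{-2}).
\end{equation}
In the inner integral $p(s)\le Cp(h)$, and $\int_0^\infty|\phi_j'|\le1$.

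If $j<0$, the modification does not affect the diffusion before $H(j)$, so $\int_0^\infty|\phi_j'|\le E^0_\V[e^{-qH(j)}]$. By (\ref{Dbound}), and with $b_1$ as in (\ref{bi}) for $L=L_h$, this has mean at most $\E[b_1]^{\lfloor|j|/L_h\rfloor}$. Thus the negative $j$ contribute $O(L_hp(h))=o(rp(h))$ to (\ref{mecke}). We may also discard $j\in[0,1]\cup[r-1,r]$.

The law of $\rho_j$ does not depend on $j$. For fixed $j$ and $h\to\infty$, we have $j_*\to-\infty$ and $\psi(z)/\psi(j)\uparrow1$ for each $z<j$. Since $\mu((-\infty,j])<\infty$, it follows that $\E[1-\rho_j]\to0$. Replacing $\rho_j$ by $1$ on $[1,r-1]$ therefore costs $o(rp(h))$.

Finally, let $j\in[1,r-1]$. By (\ref{factor}) and (\ref{Dbound}),
\[
\frac{\phi}{\phi_j(s)}\le1+2e^{s-h}\int_{-\infty}^je^{-\V}\int_j^\infty e^{\V},\qquad
\frac1{\phi_j(s)}\ge2e^{s-h}\int_{j-1}^je^{-\V}\int_j^{j+1}e^{\V}.
\]
Both products of integrals are positive and finite, with laws independent of $j$ and $h$. Also $\E[\phi]\to e^{-x}$ by Proposition \ref{Pbulk}. So, for each $\zeta\in(0,1)$ and uniformly in $j$,
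\[
\E[\phi_j((1-\zeta)h)]\to e^{-x},\qquad\E[\phi_j((1+\zeta)h)]\to0.
\]
The measure $\E|\phi_j'(s)|\,ds$ thus gives mass $e^{-x}+o(1)$ to $[(1-\zeta)h,(1+\zeta)h]$ and mass $o(1)$ to the rest of $[0,\infty)$. Since $p$ is regularly varying,
\[
\int_{\eta h}^\infty p(s)\,\E|\phi_j'(s)|\,ds\sim p(h)e^{-x}
\]
uniformly in $j$. Integrating over $j$ completes the proof.
\end{proof}

\begin{prop}\label{Plambda}
The estimates \textup{(\ref{lambda1})} hold, and so does \textup{(\ref{lambda2})} if $\alpha<2$. Moreover, as $q\downarrow0$,
\[
g_q(z):=\frac{\Lambda(qz)-\Lambda(q)}{q\Lambda'(q)}\longrightarrow\log z
\]
locally uniformly on $\{\operatorname{Re}z>0\}$.
\end{prop}

\begin{proof}
Take $r=1/\tail(h)$. Then $r/L_h$ grows like a power of $h$. By (\ref{exp2}), the function $e^{r\Lambda(\cdot)}F_\cdot(2r)/F_\cdot(r)$ equals $1+O(h^{-2})$ on $\mathcal D_h$. At $q=e^{-h}$ this gives
\[
r\Lambda(q)=\log F_q(r)-\log F_q(2r)+O(h^{-2}).
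\]
Proposition \ref{Pbulk} now yields (\ref{lambda2}) and the first part of (\ref{lambda1}). Cauchy's estimate on the disc with centre $q$ and radius $q/2$ gives
\[
rq\Lambda'(q)=\frac{\E[qH(2r)e^{-qH(2r)}]}{F_q(2r)}-\frac{\E[qH(r)e^{-qH(r)}]}{F_q(r)}+O(h^{-2}).
\]
By Lemma \ref{Lder}, the right side is equivalent to $rp(h)$. This is the second part of (\ref{lambda1}).

In particular $q\Lambda'(q)$ is slowly varying, so $g_q\to\log$ locally uniformly on $(0,\infty)$. Any compact subset of the right half-plane lies in $q^{-1}\mathcal D_h$ for $h$ large. From $|F_{qz}(r)|\le F_{q\operatorname{Re}z}(r)$ and (\ref{exp1}), letting $r\to\infty$, we get $\operatorname{Re}g_q(z)\ge g_q(\operatorname{Re}z)$. The functions $e^{-g_q}$ are therefore locally uniformly bounded. By Vitali's theorem they converge locally uniformly to $1/z$. Hence $g_q'(z)\to1/z$, and the claim follows since $g_q(1)=0$.
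\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C1}.}

Theorem \ref{T2} follows from Propositions \ref{Pbulk} and \ref{Plambda} and from the inclusions
\begin{equation}\label{incl}
\Big\{\inf_{s\ge t}X_s>r\Big\}\subset\{X_t>r\}\subset\Big\{\sup_{s\le t}X_s>r\Big\}\subset\{H(r)\le t\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Plambda}, $\Lambda'(q)\to\infty$ and $q\Lambda''(q)/\Lambda'(q)=g_q''(1)\to-1$ as $q\to0$. So $\Lambda$ is strictly concave near $0$, and $u$ is well defined for $t/r$ large. Put $q=u/t=e^{-h}$. Since $t/r=\Lambda'(q)\sim e^hp(h)$, we have
\[
h\sim\log(t/r),\qquad u=rq\Lambda'(q)\sim r\,p(\log(t/r)).
\]

We first prove that, for each fixed $a\ge0$,
\begin{equation}\label{goal}
\P\{H(r+a)\le t\}\sim\frac{u^u}{\Gamma(1+u)}\,e^{-r\Lambda(q)}.
\end{equation}
Let $W=qH(r+a)$, and let $\Q$ be the probability with density $e^{-W}/F_q(r+a)$ with respect to $\P$. By Proposition \ref{Pexp},
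\[
\P\{H(r+a)\le t\}=F_q(r+a)\,\E_\Q[e^W;W\le u]\sim e^{-r\Lambda(q)}\,\E_\Q[e^W;W\le u]
\]
and, uniformly for $qz\in\mathcal D_h$,
\begin{equation}\label{tilt}
\E_\Q\big[e^{(1-z)W}\big]=(1+o(1))\,e^{-ug_q(z)}.
\end{equation}
We must show that $\E_\Q[e^W;W\le u]\sim u^u/\Gamma(1+u)$. It suffices to do so along sequences $(t,r)$ for which $u$ has a limit $u_\infty\in[0,\infty]$.

\emph{Case $u_\infty=0$.} Since $r\ge1$, we have $\log(1+1/u)=O(\log h)$. So (\ref{tilt}) applies to $z=1+1/u$, and (\ref{lambda1}) gives $ug_q(z)\sim u\log(1+1/u)\to0$. Thus $W/u\to0$ in $\Q$-probability, and both quantities tend to $1$.

\emph{Case $0<u_\infty<\infty$.} The right side of (\ref{tilt}) tends to $z^{-u_\infty}$. Under $\Q$, the variable $W$ therefore converges in law to a Gamma variable of shape $u_\infty$, and
\[
\E_\Q[e^W;W\le u]\longrightarrow\int_0^{u_\infty}\frac{y^{u_\infty-1}}{\Gamma(u_\infty)}\,dy=\frac{u_\infty^{u_\infty}}{\Gamma(1+u_\infty)}.
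\]

\emph{Case $u_\infty=\infty$.} Since $g_q(1)=0$ and $g_q'(1)=1$, Proposition \ref{Plambda} shows that
\[
G_q(\theta):=\frac{g_q(1-i\theta)+i\theta}{\theta^2}\longrightarrow\frac{\log(1-i\theta)+i\theta}{\theta^2}
\]
locally uniformly in $\theta\in\R$. The limit has positive real part and equals $1/2$ at $\theta=0$. By (\ref{tilt}), again locally uniformly,
\[
\E_\Q\big[e^{i\theta(W-u)}\big]=(1+o(1))\,e^{-u\theta^2G_q(\theta)}.
\]
Let $f$ be continuous and integrable, with a compactly supported Fourier transform. Fourier inversion, the substitution $\theta=y/\sqrt u$ and dominated convergence give
\[
\sqrt{2\pi u}\;\E_\Q[f(W-u)]\longrightarrow\int_\R f(y)\,dy.
\]
The function $e^y\mathbf 1_{\{y\le0\}}$ lies between two such functions whose integrals are arbitrarily close to $1$ (see \cite{GV}). Hence $\E_\Q[e^W;W\le u]\sim e^u/\sqrt{2\pi u}$. Stirling's formula completes the proof of (\ref{goal}).

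It remains to pass from hitting times to positions. If $H(r+a)\le t$ and $X$ does not return to $r$ after $H(r+a)$, then $\inf_{s\ge t}X_s>r$. The variables $P^0_\V\{H(r)\le t\}$ and $P^{r+a}_\V\{H(r)<\infty\}$ depend on the increments of $\V$ on opposite sides of $r$, so they are independent. Therefore
\[
\P\Big\{\inf_{s\ge t}X_s>r\Big\}\ge\P\{H(r+a)\le t\}-\beta(a)\,\P\{H(r)\le t\}.
\]
Since $\beta(a)\to0$ as $a\to\infty$, the theorem follows from (\ref{incl}) and (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Here $p(h)=c^+h^{-\alpha-1}$, $\tail(h)=ch^{-\alpha}$ and $\eps_h=ch^{1-\alpha}$. Part (a) follows from Theorem \ref{T2}, since $\max_xxe^{-x}=1/e$.

In (c), the parameter $u\sim c^+r/\log^{\alpha+1}t$ is bounded and $|\log u|=O(\log\log t)$. Integrating the second estimate of (\ref{lambda1}) gives
\[
r\Lambda(u/t)-r\Lambda(1/t)=u\log u+o(1),
\]
and (c) follows from Theorem \ref{T1}.

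For $y<\infty$, part (b) follows from (c) and (\ref{lambda2}), because $2\alpha-1<\alpha+1$. For $y=\infty$, we use (\ref{lambda2}) and the bound
\[
\P\{X_t>r\}\le eF_{1/t}(r)\le3e^{-r\Lambda(1/t)},
\]
which by (\ref{exp1}) holds for all $r$ when $t$ is large.

Finally, $\log(u^u/\Gamma(1+u))=O(1+u)$. In the range of (d), this is negligible compared with $r\Lambda(u/t)\sim cr/\log^\alpha(t/r)$, and (d) follows from Theorem \ref{T1}.
\end{proof}

\end{document}
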